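# Scars of Floquet modes beyond the Ehrenfest range in a typical driven system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a range-periodic waveguide that contains an arbitrarily weak Gaussian inhomogeneity, the same at all frequencies. For almost every such waveguide we prove that the Husimi distributions of Floquet modes near each unstable periodic ray follow Heller's scar envelope, down to quasi-energy windows whose width is a negative power of the wavenumber. Scars therefore persist at high frequencies, while the share taken by any single mode decays as a power. Nothing is assumed about the other rays.

---

Unstable periodic orbits of a chaotic system leave traces, called scars, on its eigenfunctions [1]. The standard theory linearizes the motion near the orbit and predicts the intensity averaged over a spectral window [1–4]. If $k^{-1}$ is the Planck constant, the linearization fails after the Ehrenfest time, of order $\log k$. Its rigorous versions [5,6] thus resolve windows no narrower than $1/\log k$, and the known bounds on concentration at an unstable orbit gain only logarithms [7–10]. This cannot be improved for all systems, since special ones have eigenfunctions whose squared overlap with a wave packet on the orbit is of order $1/\log k$ [7,11]. Kaplan and Heller [4] stressed that the linear theory cannot tell whether a scar is carried by a few states or shared by many. A recent survey [12] describes the persistence of scars at high frequency as unsettled.

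The same questions arise for sound in the ocean, where range plays the part of time. Virovlyansky and Zaslavsky [13] found numerically, at one frequency, a Floquet mode scarred by an unstable ray in a waveguide with mixed phase space (see also [14]). Our aim is to prove a scarring law at all high frequencies, with resolution $k^{-\kappa}$ in place of $1/\log k$. The closest power-law bounds we know [15] concern sup norms, assume negative curvature, and use a random perturbation that changes with frequency. Here the medium is fixed and may have stable islands. The main idea is that random phases acquired in forward propagation cannot be undone. We adapt it from the compressed-oracle method of quantum query complexity [16,17].

Take the period of the waveguide as the unit of length and put $h=1/k$. The field obeys
$$
ih\,\partial_r u=\left(\hat p^2/2+U(r,z)\right)u,\qquad \hat p=-ih\partial_z,\qquad U=U_0+V, \tag{1}
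$$
on $0<z<D$, with $u=0$ at both ends. The background $U_0$ is any real $C^3$ function of period one in $r$, for example the modulated Munk profile of [13]. The inhomogeneity is
$$
V=\sigma\,\mathrm{Re}\sum_{l\in\mathbb Z^2}(1+|l|)^{-s}v_l\,e^{2\pi i(l_1r+l_2z/D)},
$$
where the $v_l$ are independent standard complex Gaussian variables. The constants $\sigma>0$ and $s>4$ are arbitrary, and almost surely $V\in C^3$. For a Borel set $E$ and a doubly periodic real function $W$, the Cameron–Martin formula [18] and the Cauchy–Schwarz inequality give
$$
\mathbb P(V\in E)^2\le \exp\!\left(C\|W\|_{H^s}^2\right)\,\mathbb P(V+W\in E). \tag{2}
$$

A ray $\gamma$ is a trajectory $x_\gamma(r)=(z_\gamma,p_\gamma)$ of the Hamiltonian $p^2/2+U$. Let $M(r,r')$ be its linearized flow. We call $\gamma$ *unstable* if it keeps a positive distance from the boundaries and $r^{-1}\log\|M(r,0)\|\to\lambda>0$. The deterministic form of Oseledets' theorem [19] then gives, for each $\eta>0$,
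$$
\|M(r,r')\|\le C_\eta e^{\lambda(r-r')+\eta r},\qquad 0\le r'\le r. \tag{3}
$$
Hyperbolic periodic rays that avoid the boundaries are unstable in this sense.

Let $G(r,r')$ be the propagator of Eq. (1) and $F=G(1,0)$. Floquet modes are the normalized solutions of $F\psi_m=e^{i\alpha_m}\psi_m$. Fix a normalized Gaussian $g(\zeta)\propto e^{-\zeta^2/4\Delta^2}$ with $\mathrm{Re}\,\Delta^{-2}>0$. The wave packet at $x=(z,p)$ and the Husimi function are
$$
\phi_x(z')=h^{-1/4}g\!\left(\frac{z'-z}{\sqrt h}\right)e^{ip(z'-z)/h},\qquad w_m(x)=|\langle\phi_x,\psi_m\rangle|^2 .
$$
The centers $x$ will lie in a compact set $K\subset(0,D)\times\mathbb R$. When working on $(0,D)$ we cut $\phi_x$ off smoothly near the boundaries and renormalize it, which is an exponentially small change.

Let $\mu_x$ be the spectral measure of $F$ in the state $\phi_x$. When the modes form a complete set,
$$
\mu_x(I)=\sum_{\alpha_m\in I}w_m(x)
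$$
for every arc $I$ of quasi-energies. To describe the background, take any rectangle $\Omega\subset K$ with rational corners. We write $\bar\mu$ and $\bar w_m$ for the averages of $\mu_x$ and $w_m(x)$ over $\Omega$.

The linear theory replaces $U$ by its quadratic Taylor polynomial $U^{(2)}$ at $z_\gamma(r)$. Let $G^{(2)}$ be the resulting propagator on the whole line, and put
$$
c_t(x)=\langle\phi_x,G^{(2)}(t,0)\phi_x\rangle,\qquad S(\alpha,x)=1+2\,\mathrm{Re}\sum_{t\ge1}c_t(x)e^{-it\alpha}.
$$
The two Gaussians in $c_t$ have Wigner covariances $\Sigma$ and $M\Sigma M^T$, where $M=M(t,0)$. Hence
$$
|c_t|^2\le h\det(\Sigma+M\Sigma M^T)^{-1/2}\le C/\|M(t,0)\|, \tag{4}
$$
and $S$ is bounded uniformly in $k$, $\alpha$ and $x$.

**Theorem.** *Let $\kappa=1/(20s)$. For almost every $V$, every unstable ray $\gamma$ and every $\Omega$, there is a constant $C$ such that the following holds for all $k\ge C$, all $x$ with $|x-x_\gamma(0)|\le k^{-1/2+\kappa/2}$, and all arcs $I$:*
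$$
\left|\langle\phi_x,F^t\phi_x\rangle-c_t(x)\right|\le Ck^{-\kappa}\qquad(1\le t\le k^\kappa), \tag{5}
$$
$$
\left|\mu_x(I)-\int_I S(\alpha,x)\frac{d\alpha}{2\pi}\right|\le Ck^{-\kappa},\qquad \left|\bar\mu(I)-\frac{|I|}{2\pi}\right|\le Ck^{-\kappa}. \tag{6}
$$
*If $|x_\gamma(t)-x_\gamma(0)|\ge ce^{-\lambda t}$ for some $c>0$ and all integers $t\ge1$, then $S$ may be replaced by $1$. If $\gamma$ has least integer period $q$, and $x=x_\gamma(0)+\sqrt h\,y$, then $S$ may be replaced by $S_\gamma(q\alpha-k\mathcal A,y)$, where*
$$
S_\gamma(\theta,y)=\sum_{n\in\mathbb Z}\langle g_y,\hat M^ng_y\rangle e^{-in\theta},\qquad \mathcal A=\int_0^q\left(p_\gamma^2/2-U\right)dr. \tag{7}
$$
*Here $g_y(\zeta)=g(\zeta-y_1)e^{iy_2(\zeta-y_1)}$, and $\hat M$ is the propagator over $0\le r\le q$ of*
$$
i\partial_rv=-\tfrac12v_{\zeta\zeta}+\tfrac12U_{zz}(r,z_\gamma)\,\zeta^2v. \tag{8}
$$

The function $S_\gamma$ is Heller's envelope, and it does not depend on $k$. Its mean over $\theta$ is one. At $y=0$ it is not constant, because $\langle g,\hat Mg\rangle\neq0$, so its maximum exceeds one. For a packet aligned with the stable and unstable directions, the maximum is $\sum_n(\cosh nq\lambda)^{-1/2}$ [4]. With the value $q\lambda=5/6$ reported in [13], this sum is about $6.3$.

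**Corollary.** *In the same waveguides, let $\gamma$ be an unstable periodic ray and $x_0=x_\gamma(0)$.*

*(i) Every Floquet mode satisfies $w_m(x)\le Ck^{-\kappa}$ for $x$ as in the theorem. The share of its Husimi distribution within distance $k^{-1/2+\kappa/3}$ of $x_0$ is at most $Ck^{-\kappa/3}$.*

*(ii) Fix $\theta$ and $\Gamma$ with $1<\Gamma<S_\gamma(\theta,0)$. Suppose the modes are complete at the wavenumber $k$, which is true whenever $kD^2/\pi$ is rational. Let $I$ be an arc of length $k^{-\kappa/2}$ containing a solution of $q\alpha-k\mathcal A=\theta \pmod{2\pi}$. Then the scarred modes in $I$, those with $w_m(x_0)\ge\Gamma\bar w_m$, carry a fraction at least $1-\Gamma/S_\gamma(\theta,0)-o(1)$ of $\mu_{x_0}(I)$. For large $k$ there are at least $ck^{\kappa/2}$ of them.*

The proof has two parts. A field spread over many depth cells is unlikely to refocus, whatever the rays do, and a packet on an unstable ray does spread. We use the scales
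$$
\varepsilon=h^{1/(16s+16)},\qquad \tau=\varepsilon^{16},\qquad N=\lceil D\varepsilon^{-14}\rceil,\qquad d=D/N,\qquad R=\log^5k .
$$
Thus $h=\tau^{s+1}\le\varepsilon^{80}$. We write $A\lessapprox B$ if $A\le C_\eta h^{-\eta}B$ for every $\eta>0$. Since $16s+16<20s$, any quantity that is $\lessapprox\varepsilon$ is $o(k^{-\kappa})$. We also use two elementary bounds for solutions of Eq. (1) in $H^1_0$:
$$
\frac{d}{dr}\|\hat pu\|\le\|U_z\|_\infty,\qquad \frac{d}{dr}\|(z-z_0)u\|\le\|\hat pu\|. \tag{9}
$$

Divide $(0,D)$ into $N$ cells $J_j$ of length $d$. Choose smooth $D$-periodic functions $0\le b_j\le1$, equal to one on $J_j$ and supported in $J_j$ and its two neighbors, with $i$-th derivatives $O(d^{-i})$. Then $\sum_jb_j\le3$.

Given a range $\rho$, choose a smooth $\beta\ge0$ of period one and mean one, supported in $(\rho-\tau,\rho)+\mathbb Z$, with $i$-th derivative $O(\tau^{-1-i})$. For $\xi\in\mathbb R^N$ define the phase screen
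$$
W_\xi=h\beta(r)B_\xi(z),\qquad B_\xi=\sum_j\xi_jb_j,
$$
and write $|\xi|=\max_j|\xi_j|$. Direct differentiation, with interpolation for noninteger $s$, gives
$$
\|W_\xi\|_{H^s}\le C|\xi|h\tau^{-s-1/2}=C|\xi|\tau^{1/2},\qquad |\partial_zW_\xi|\le C|\xi|h\beta(r)/d. \tag{10}
$$

Let $\nu$ be a probability measure on $K$, let $t$ be a positive integer, and let $\tau\le\rho\le\min(t,\log^2k)$. The return amplitude and the largest mass in a cell are
$$
a(U)=\int\langle\phi_x,F^t\phi_x\rangle\,d\nu,\qquad Q(U)=\max_j\int\|1_{J_j}G(\rho,0)\phi_x\|^2d\nu .
$$
Put $Q^*(U)=\varepsilon^3+\sup_{|\xi|\le2R}Q(U+W_\xi)$.

**Lemma 1.** *Let $E$ be the set of potentials with $\|U_z\|_\infty\le R$ and $|a(U)|>R\sqrt{tQ^*(U)}$. The probability that $U_0+V\in E$ decays faster than any power of $k$, uniformly in $\nu$, $\rho$ and $t$.*

*Proof.* We first fix $U$ and randomize only the screen. Let $\Phi$ be the Fourier transform of the bump $\exp[-1/(1-16\omega^2)]$ on $|\omega|<1/4$, normalized in $L^2$. Take the $\xi_j$ independent with density $|\Phi|^2$. Since $|\Phi(\xi_j)|\le C\exp(-c|\xi_j|^{1/2})$,
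$$
\mathbb P_\xi(|\xi|>R)\le CN\exp(-c\log^{5/2}k). \tag{11}
$$
We will show that the event $\{|\xi|\le R,\ U+W_\xi\in E\}$ is unlikely. By (10) it is empty unless $\|U_z\|_\infty\le R+1$, so we assume this bound.

Let $G_\xi$ be the propagator for $U+W_\xi$, and put
$$
v_x=G_0(\rho,\rho-\tau)\,G_\xi(\rho-\tau,0)\phi_x .
$$
While the screen is crossed, compare the true solution with the screen-free solution multiplied by $\exp(-iB_\xi\int_{\rho-\tau}^r\beta)$. The only error is the commutator of this factor with $\hat p^2/2$. For $|\xi|\le R$, the momentum norms are at most $R^2$ by (9), so Duhamel's formula gives
$$
\|G_\xi(\rho,0)\phi_x-e^{-iB_\xi}v_x\|\le C\tau\left(R^3/d+hR^2/d^2\right)\le CR^3\varepsilon^2. \tag{12}
$$
Up to this error, $a(U+W_\xi)=\sum_ja_j(\xi)$, where
$$
a_j(\xi)=\int\left\langle G_\xi(t,\rho)^*\phi_x,\;1_{J_j}e^{-iB_\xi}v_x\right\rangle d\nu .
$$
The Cauchy–Schwarz inequality and unitarity give
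$$
\sum_j|a_j|^2\le\max_j\int\|1_{J_j}v_x\|^2d\nu\le1 .
$$
Put $Q_0=\varepsilon^3+\sup_{|\xi|\le R}Q(U+W_\xi)$. For $|\xi|\le R$ and large $k$, Eq. (12) shows that $\sum_j|a_j|^2\le2Q_0$.

Next consider the spectrum of $a_j$ as a function of $\xi$. Trotter's formula writes each $G_\xi$ as a strong limit of products of $\xi$-independent unitaries and factors $\exp(-i\vartheta B_\xi)$ with $\vartheta\ge0$. Counting the explicit factor in $a_j$, the numbers $\vartheta$ add up to $\int_0^t\beta=t$. Approximating the $b_i$ by step functions turns each product into a finite sum of exponentials $e^{-i\omega\cdot\xi}$. Their frequencies satisfy
$$
\omega_i\ge0\ \text{ for all } i,\qquad \sum_i\omega_i\le3t,\qquad \omega_j\ge1. \tag{13}
$$
The last condition holds because $b_j=1$ on $J_j$. Bounded pointwise limits and integration over $x$ preserve this spectral inclusion, so the spectrum of $a_j$ lies in the set (13).

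For an integer $n\ge1$, consider the functions $a_{j_1}\cdots a_{j_n}\prod_i\Phi(\xi_i)$. A frequency in the spectrum of one of them differs by at most $1/4$ in each coordinate from a nonnegative vector with sum at most $3nt$. Hence at most $6nt$ of its coordinates reach $3/4$, and $j_1,\dots,j_n$ must be among them. Each frequency therefore belongs to at most $(6nt)^n$ of these spectra. By Plancherel's theorem,
$$
\mathbb E_\xi\Big|\sum_ja_j\Big|^{2n}\le(6nt)^n\,\mathbb E_\xi\Big(\sum_j|a_j|^2\Big)^n .
$$
Take $n=\lceil\log k\rceil$. The probability (11) is then below $\varepsilon^{3n}\le Q_0^n$, so the right side is at most $2(12ntQ_0)^n$.

If $|\xi|\le R$, then $Q^*(U+W_\xi)\ge Q_0$. By (12), the condition $U+W_\xi\in E$ then forces $|\sum_ja_j|>\frac12R\sqrt{tQ_0}$. Markov's inequality gives
$$
\mathbb P_\xi\left(|\xi|\le R,\ U+W_\xi\in E\right)\le2\left(48n/R^2\right)^n ,
$$
which decays faster than any power of $k$, uniformly in $U$.

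Finally, (2) and (10) give
$$
\mathbb P(U_0+V\in E)^2\le2\,\mathbb P(U_0+V+W_\xi\in E)
$$
for each $|\xi|\le R$ and large $k$. Averaging over these $\xi$ and applying Fubini's theorem proves the lemma. ∎

The second part is deterministic. Fix $U\in C^3$ and an unstable ray. Put $\ell(r)=\sqrt h\,e^{\lambda r}$, and define $r_1<r_2$ by
$$
e^{\lambda r_1}=\varepsilon^{-5},\qquad \ell(r_2)=\varepsilon^{11}.
$$
Both are of order $\log k$.

Let $m(r)$ be the first row of $M(r,0)$. The second row is $m'$, and $m''=-U_{zz}m$. Hence on every unit interval $\sup\|M\|\le C\sup|m|$. For a suitable $c_0>0$ and large $k$, every unit interval therefore contains a point $r\in\tau\mathbb Z$ with $|m(r)|\ge c_0\|M(r,0)\|$. We call such points *regular*.

**Lemma 2.** *Let $|x-x_\gamma(0)|\le\sqrt{h/\varepsilon}$, and let $W_\xi$ be any screen with $|\xi|\le2R$. If $r\le r_2+3$ is regular and $J$ is an interval of length at most $\varepsilon^3\ell(r)$, then*
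$$
\|1_JG_\xi(r,0)\phi_x\|^2\lessapprox\varepsilon^3. \tag{14}
$$
*For all $r\le r_1$,*
$$
\|G(r,0)\phi_x-G^{(2)}(r,0)\phi_x\|\lessapprox\varepsilon^{3/2}. \tag{15}
$$

*Proof.* Put $Z=z-z_\gamma(r)$, $P=\hat p-p_\gamma(r)$ and $\delta=\varepsilon^9$. Let $\chi$ be smooth, equal to one on $[-1,1]$ and supported in $[-2,2]$. On the whole line introduce
$$
\tilde U=U^{(2)}+\chi(Z/2\delta)\,(U-U^{(2)})+W_\xi .
$$
This is a bounded perturbation of a quadratic potential, and it equals $U+W_\xi$ for $|Z|\le2\delta$. Its propagator $\tilde G$ preserves the space of functions with $zu,u'\in L^2$. On that space the Heisenberg operators $X(r)=(Z(r),P(r))=\tilde G^*(Z,P)\tilde G$ satisfy
$$
X(r)=M(r,0)X(0)-\int_0^rM(r,r')\binom{0}{f(r')}dr' .
$$
Here $f$ is the Heisenberg operator of $\partial_z(\tilde U-U^{(2)})$, a function bounded in modulus by $C\delta|Z|+CRh\beta/d$.

Let $u$ be a unit vector with $\|X(0)u\|\le\Theta\sqrt h$, where $\Theta\ge1$. Put $\Xi=\sup_{r\le r_2+3}e^{-\lambda r}\|X(r)u\|$. By (3) and $h/d\le\delta\sqrt h$, the integral applied to $u$ has norm $\lessapprox e^{\lambda r}\delta(\Xi+\sqrt h)$. Thus $\Xi\lessapprox\Theta\sqrt h+\delta\Xi$, and the last term can be absorbed. With $A=m(r)\cdot X(0)$ we obtain
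$$
\|X(r)u\|\lessapprox\Theta\ell(r),\qquad \|(Z(r)-A)u\|\lessapprox\delta\Theta\ell(r). \tag{16}
$$

Let $\tilde u=\tilde G(r,0)\phi_x$. The function $\chi(Z/\delta)\tilde u$ solves the equation in the waveguide with the source
$$
ih\delta^{-1}\chi'P\tilde u+\tfrac12h^2\delta^{-2}\chi''\tilde u .
$$
Also $\|(1-\chi(Z/\delta))\tilde u\|\le\|Z\tilde u\|/\delta$. Duhamel's formula and (16) with $\Theta=C\varepsilon^{-1/2}$ give, for $r\le r_2+3$,
$$
\|G_\xi(r,0)\phi_x-\tilde u\|\lessapprox\varepsilon^{-1/2}\ell(r)/\delta+h/\delta^2\lessapprox\varepsilon^{3/2}. \tag{17}
$$
For $\xi=0$ we have $|\tilde U-U^{(2)}|\le C|Z|^3$, and $G^{(2)}\phi_x$ is a Gaussian. So for $r\le r_1$ Duhamel's formula also gives
$$
\|\tilde u-G^{(2)}(r,0)\phi_x\|\lessapprox h^{-1}\left(\varepsilon^{-1/2}\ell(r_1)\right)^3\le\varepsilon^{23}.
$$
Together with (17), this proves (15).

To prove (14) we estimate the characteristic function of the depth. Put $\vartheta_0=1/(\varepsilon^3\ell(r))$. The operator $e^{i\vartheta A}$ translates phase space by a distance $h|\vartheta||m(r)|$. For $|\vartheta|\le\vartheta_0$, the state $e^{i\vartheta A}\phi_x$ therefore satisfies the hypothesis of (16) with $\Theta\lessapprox\varepsilon^{-3}$. Consequently
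$$
\|(e^{i\vartheta Z(r)}-e^{i\vartheta A})\phi_x\|\le\vartheta_0\sup_{|\vartheta'|\le\vartheta_0}\|(Z(r)-A)e^{i\vartheta'A}\phi_x\|\lessapprox\delta\varepsilon^{-6}=\varepsilon^3 .
$$
In the state $\phi_x$ the observable $A$ is Gaussian. Its standard deviation $\sigma_A$ is comparable to $\sqrt h\,|m(r)|$, so $\ell(r)\lessapprox\sigma_A$ when $r$ is regular. Esseen's inequality [20] bounds the mass of an interval of length $1/\vartheta_0$ by a constant times the mean modulus of the characteristic function on $[-\vartheta_0,\vartheta_0]$. Hence
$$
\|1_J\tilde u\|^2\lessapprox(\vartheta_0\sigma_A)^{-1}+\varepsilon^3\lessapprox\varepsilon^3 ,
$$
and (17) gives (14). ∎

*Proof of the theorem.* We first fix an event of probability one that does not refer to any ray. Consider the wavenumbers with $k^6\in\mathbb N$. For each of them, apply Lemma 1 with all $t\le k$ and all admissible $\rho\in\tau\mathbb Z$. Take for $\nu$ either normalized area on $\Omega$ or a point mass in $K\cap k^{-2}\mathbb Z^2$. There are polynomially many choices. By the Borel–Cantelli lemma, almost surely
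$$
|a(U)|\le R\sqrt{tQ^*(U)} \tag{18}
$$
for all these choices once $k$ is large. Countably many sets $K$ and $\Omega$ suffice.

Passing from this grid to arbitrary $k$ and $x$ changes a return amplitude by $O(k^{-1})$. Indeed, its derivatives in $x$ are $O(k)$. Its derivative in $k$ is $O(t^3)$ by Duhamel's formula and (9), and the grid spacing in $k$ is $O(k^{-5})$.

We now show that the left side of (5) is $\lessapprox\varepsilon$. For $t\le r_1$ this follows from (15). For $t>r_1$, Eq. (4) gives
$$
\sum_{t>r_1}|c_t|\lessapprox\varepsilon^{5/2}, \tag{19}
$$
so only the true amplitude remains to be bounded.

Suppose $r_1<t\le r_2+2$, and choose a regular $r\in[t,t+1]$. By periodicity,
$$
\langle\phi_x,F^t\phi_x\rangle=\langle G(r-t,0)\phi_x,\;G(r,0)\phi_x\rangle .
$$
Let $J$ be centered at $z_\gamma(r-t)$ and have length $\varepsilon^3\ell(r)\ge\varepsilon^{-2}\sqrt h$. The first vector has norm $\lessapprox\varepsilon^{3/2}$ outside $J$, by (15) and Chebyshev's inequality. The second has norm $\lessapprox\varepsilon^{3/2}$ inside $J$, by (14). The amplitude is therefore $\lessapprox\varepsilon^{3/2}$.

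Suppose $r_2+2<t\le k^\kappa$. Pass to the nearest grid values of $k$ and $x$, and choose a regular $\rho\in[r_2,r_2+1]$. Since $d\le\varepsilon^3\ell(\rho)$, Eq. (14) gives $Q^*\lessapprox\varepsilon^3$. As $t\le1/\varepsilon$, Eq. (18) bounds the amplitude by $\lessapprox\varepsilon$. This proves (5).

For the average over $\Omega$, take $\rho=\tau$. By (9), the state $G_\xi(\tau,0)\phi_x$ has root-mean-square distance at most $C\tau$ from the depth $z$ of $x$. Its mass in $J_j$ is thus at most $\min(1,C\tau^2/\mathrm{dist}(z,J_j)^2)$. Averaging gives $Q^*\le\varepsilon^3+Cd$. By (18), the averaged amplitude is $\lessapprox\varepsilon$ for $1\le t\le k^\kappa$.

These amplitudes are the Fourier coefficients of $\mu_x$ and $\bar\mu$. The indicator of any arc has a trigonometric majorant and minorant of degree $T$, each at $L^1$ distance $O(1/T)$ from it, with Fourier coefficients $O(1/|t|)$ [21]. Take $T=\lfloor k^\kappa\rfloor$ and integrate them against the two measures. Since $S$ is bounded, this gives (6).

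It remains to simplify $S$. Inserting the operator $(z,\hat p)$ between the two Gaussians in $c_t$ gives, for $t\le r_1$,
$$
|c_t|\;|x_\gamma(t)-x_\gamma(0)|\lessapprox\varepsilon^{-1/2}\ell(t).
$$
So $|c_t|\lessapprox\varepsilon^{29}$ whenever $|x_\gamma(t)-x_\gamma(0)|\ge ce^{-\lambda t}$. With (19), this settles the first special case and removes the terms with $q\nmid t$ in the periodic case.

Finally, substitute
$$
u=h^{-1/4}\exp\!\left[\frac ih\int_0^r\left(p_\gamma^2/2-U\right)dr'+\frac ih\,p_\gamma Z\right]v\!\left(r,Z/\sqrt h\right)
$$
into the equation with potential $U^{(2)}$. It reduces to Eq. (8). Hence $c_{qn}=e^{ikn\mathcal A}\langle g_y,\hat M^ng_y\rangle$, which gives (7). ∎

*Proof of the corollary.* For (i), shrink $I$ in (6) to the point $\alpha_m$. Then integrate the resulting bound over the disc against the Husimi normalization $k\,dx/2\pi$.

For (ii), $S_\gamma$ is Lipschitz in $\theta$ by (4). Hence
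$$
\mu_{x_0}(I)=\left(S_\gamma(\theta,0)+o(1)\right)\frac{|I|}{2\pi},\qquad \bar\mu(I)=(1+o(1))\frac{|I|}{2\pi}.
$$
The modes with $w_m(x_0)<\Gamma\bar w_m$ contribute at most $\Gamma\bar\mu(I)$ to $\mu_{x_0}(I)$. This gives the stated fraction, and (i) then gives the number of modes.

Completeness at resonant wavenumbers follows from an argument of Enss and Veselić [22], which we recall. Subtract from $U$ its depth average, which changes only a phase. In the interaction picture the propagator solves $Y'=-iH_1(r)Y$, with $H_1$ bounded.

The operator $T(r)=\int_0^rH_1$ is compact. To see this, approximate the potential uniformly by finite sums of terms $u_l(r)\cos(\pi lz/D)$ with $l\ge1$. In the basis $\sin(\pi nz/D)$, each term contributes shifts whose weights tend to zero as $n\to\infty$, by the Riemann–Lebesgue lemma. Integration by parts gives
$$
Y(1)-1=-iT(1)Y(1)+\int_0^1TH_1Y\,dr ,
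$$
which is compact because $T(r)$ is a norm-continuous compact family.

If $kD^2/\pi$ is rational, the free eigenvalues $\exp(-ih\pi^2n^2/2D^2)$ take finitely many values. Then $F$ has finite essential spectrum, and hence a complete set of eigenfunctions. ∎

These results show that the scarring observed in [13] survives the high-frequency limit in a typical waveguide, with a contrast fixed by the linearized motion along the ray. They also exclude the possibility, left open in [4], that a few modes carry the scar. By (5), a beam launched along an unstable ray has no appreciable revival between the Ehrenfest range and the range $k^\kappa$.

The inhomogeneity cannot be dropped in general: for $V=0$ and a range-independent double well, some modes have $w_m$ of order $1/\log k$ at the barrier top [7]. The theorem therefore covers almost every small perturbation of the model of [13], but not that model itself. The exponent $\kappa$ is not optimized, and the estimates give no numerical prediction at 200 Hz. We also do not bound the weight of a mode in a neighborhood of the ray whose size is independent of $k$.

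---

[1] E. J. Heller, Phys. Rev. Lett. **53**, 1515 (1984).
[2] E. B. Bogomolny, Physica D **31**, 169 (1988).
[3] M. V. Berry, Proc. R. Soc. London A **423**, 219 (1989).
[4] L. Kaplan and E. J. Heller, Ann. Phys. **264**, 171 (1998).
[5] T. Paul and A. Uribe, Commun. Math. Phys. **175**, 229 (1996).
[6] M. Combescure and D. Robert, Asymptot. Anal. **14**, 377 (1997).
[7] Y. Colin de Verdière and B. Parisse, Commun. Partial Differ. Equ. **19**, 1535 (1994).
[8] N. Burq and M. Zworski, J. Amer. Math. Soc. **17**, 443 (2004).
[9] H. Christianson, J. Funct. Anal. **246**, 145 (2007).
[10] M. D. Blair, arXiv:2607.28882.
[11] F. Faure, S. Nonnenmacher and S. De Bièvre, Commun. Math. Phys. **239**, 449 (2003).
[12] S. Nonnenmacher, arXiv:2606.12098.
[13] A. L. Virovlyansky and G. M. Zaslavsky, arXiv:nlin/0412063.
[14] L. E. Kon'kov, D. V. Makarov, E. V. Sosedko and M. Yu. Uleysky, arXiv:1403.4431.
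[15] M. Ingremeau and M. Vogel, arXiv:2403.13739.
[16] M. Zhandry, in *Advances in Cryptology – CRYPTO 2019*.
[17] E. Tang and J. Wright, arXiv:2507.23787.
[18] V. I. Bogachev, *Gaussian Measures* (AMS, 1998).
[19] D. Ruelle, Publ. Math. IHÉS **50**, 27 (1979).
[20] C. G. Esseen, Z. Wahrscheinlichkeitstheorie verw. Geb. **5**, 210 (1966).
[21] H. L. Montgomery, *Ten Lectures on the Interface Between Analytic Number Theory and Harmonic Analysis* (AMS, 1994), Ch. 1.
[22] V. Enss and K. Veselić, Ann. Inst. H. Poincaré A **39**, 159 (1983).
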